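\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\wG}{\widehat G}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Sharp criteria for intrinsic ultracontractivity]{Sharp Criteria for Intrinsic Ultracontractivity of Jump Processes on Unbounded Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symmetric jump processes with stable-like small jumps and measurable coefficients, whose large jumps are damped by a factor of order $\exp(-r^\gamma)$, $0\le\gamma\le\infty$. For $\gamma<1$ we characterize intrinsic ultracontractivity of the Dirichlet semigroup on an arbitrary open set. The same criterion holds for $\gamma=1$ if the damping is submultiplicative, and can fail otherwise. For $\gamma>1$ and horn-shaped regions with decreasing profile, we show under a mild side condition that intrinsic ultracontractivity is equivalent to a pointwise condition together with an integral test. We also estimate the ground state on general open sets, without smoothness or intrinsic ultracontractivity, and find the exact constant in its exponential decay on regularly varying horns.
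\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $(P_t^D)_{t\ge0}$ be the semigroup of a symmetric Markov process killed on leaving an open set $D\subset\R^d$, and let $p^D(t,x,y)$ be its kernel. If the semigroup is compact and irreducible, the lowest eigenvalue $\lambda_1$ of its negative generator has a positive eigenfunction $\phi_1$, the ground state. Following Davies and Simon \cite{DS}, the semigroup is called \emph{intrinsically ultracontractive} (IU) if for each $t>0$
\[
p^D(t,x,y)\le C_t\,\phi_1(x)\phi_1(y),\qquad x,y\in D.
\]

For stable processes on bounded sets this property was established in \cite{CS,Kul}, and Kwa\'snicki \cite{Kw} treated unbounded sets. Chen, Kim and Wang \cite{CKW} considered a much larger class of jump processes. They decided IU on horn-shaped regions for model families of profiles and, under smoothness assumptions, estimated $\phi_1$ up to unspecified constants in the exponent. This paper has two aims: to replace the model families by necessary and sufficient conditions, and to free the ground state estimates of the extra assumptions while finding the constant in the exponent.

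\subsection{Basic setting}
We work with the kernels of \cite[Section 1.2]{CKW}. Let $d\ge2$, and let $\Phi$ be strictly increasing with
\[
c(R/r)^{\alpha_1}\le \Phi(R)/\Phi(r)\le C(R/r)^{\alpha_2},\qquad 0<r\le R,
\]
where $0<\alpha_1\le\alpha_2<2$. Let $\chi$ be nondecreasing, equal to $1$ on $(-\infty,1]$, and such that for some $\gamma\in[0,\infty]$ and $a_1,a_2>0$
\[
c\exp(a_1r^\gamma)\le\chi(r)\le C\exp(a_2r^\gamma),\qquad r>1.
\]
Thus $\gamma=0$ means that $\chi$ is bounded, and $\gamma=\infty$ means that $\chi=\infty$ on $(1,\infty)$. We put $1/\infty=0$. Let
\[
J(x,y)=\kappa(x,y)\,j(|x-y|),\qquad j(r)=\frac1{r^d\,\Phi(r)\chi(r)},
\]
where $\kappa$ is symmetric, measurable and bounded between two positive constants. After changing $\kappa$ we may take $\Phi$ continuous. Let $X$ be the Hunt process of the Dirichlet form $\frac12\iint(h(x)-h(y))^2J(x,y)\,dx\,dy$. It starts from every point and has a continuous density $p(t,x,y)$ \cite{CK,CKK}.

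We call $\chi$ \emph{submultiplicative} if $\chi(r+s)\le C\chi(r)\chi(s)$, and \emph{supermultiplicative} if $\chi(r+s)\ge c\chi(r)\chi(s)$, for all $r,s\ge0$. The standard choice $\chi(r)=\exp(ar^\gamma)$, $r>1$, is submultiplicative for $\gamma\le1$ and supermultiplicative for $\gamma\ge1$.

Write $\tau_U=\inf\{t\ge0:X_t\notin U\}$. Throughout, $D$ is a nonempty open set, connected if $\gamma=\infty$, such that
\begin{equation}\label{e:thin}
u(x):=\Ee^x\tau_D\longrightarrow0\qquad\text{as }|x|\to\infty .
\end{equation}
We check in Section \ref{s:2} that \eqref{e:thin} makes $(P^D_t)$ compact and that it is necessary for IU. The ground state is bounded, continuous and strictly positive on $D$ \cite[Section 7]{CKW}. We extend it by zero and set
\[
\eta(x)=\log\frac{u(x)}{\phi_1(x)},\qquad x\in D.
\]

\subsection{Main results}
Let $f:(0,\infty)\to(0,\infty)$ be bounded and continuous with $f(r)\to0$ as $r\to\infty$. The \emph{horn-shaped region} with profile $f$ is $D_f=\{(x_1,\tilde x):x_1>0,\ |\tilde x|<f(x_1)\}$. It satisfies \eqref{e:thin}. We call $f$ \emph{almost decreasing} if $f(s)\le Cf(r)$ whenever $s\ge r$.

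\begin{theorem}\label{t:horn}
Let $D=D_f$ with $f$ almost decreasing.
\begin{itemize}
\item[(1)] If $\gamma=0$, then IU holds if and only if $\Phi(f(r))\log r\to0$.
\item[(2)] If $0<\gamma<1$, or if $\gamma=1$ and $\chi$ is submultiplicative, then IU holds if and only if $\Phi(f(r))\,r^\gamma\to0$.
\item[(3)] Let $1<\gamma\le\infty$. If $\gamma<\infty$, assume that $\chi$ is supermultiplicative or that $\log(1/f(r))=o(r^\gamma)$. Then IU holds if and only if both
\begin{equation}\label{e:A}
\lim_{r\to\infty}\Phi(f(r))\,r\,(\log r)^{1-1/\gamma}=0\tag{A}
\end{equation}
and
\begin{equation}\label{e:B}
\int_2^\infty\frac{\Phi(f(r))}{(\log r)^{1/\gamma}}\,dr<\infty.\tag{B}
\end{equation}
\end{itemize}
For every $\gamma\in[1,\infty]$ and every $\chi$, condition \eqref{e:A} is necessary for IU, and \eqref{e:A} and \eqref{e:B} together are sufficient.
\end{theorem}

In particular, the problem is completely solved for $\chi(r)=\exp(ar^\gamma)$, for all $\gamma\in[0,\infty]$ and all decreasing profiles. The thresholds in \cite[Theorem 1.1]{CKW} are the cases $\Phi(f(r))\simeq\log^{-\theta}r$ for $\gamma=0$ and $\Phi(f(r))\simeq r^{-\theta}$ for $\gamma>0$.

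For $\gamma>1$ and $\Phi(f(r))\simeq r^{-1}\log^{-q}r$, the general conditions of \cite{CKW} give IU when $q>2$ and exclude it when $q\le1-1/\gamma$. By Theorem \ref{t:horn}, IU holds exactly when $q>1-1/\gamma$. Neither of \eqref{e:A} and \eqref{e:B} implies the other. If $1/\Phi(f(r))\simeq r(\log r)^{1-1/\gamma}\log\log r$, only \eqref{e:A} holds. If $\Phi(f(r))\simeq r_n^{-1}(\log r_n)^{1/\gamma-1}$ on $[r_{n-1}+1,r_n]$ with $r_n=\exp(2^n)$, only \eqref{e:B} holds.

For $\gamma\le1$ the shape of the set plays no role.

\begin{theorem}\label{t:open}
Let $0\le\gamma<1$, or let $\gamma=1$ and $\chi$ be submultiplicative. Put $\omega(r)=\log r$ if $\gamma=0$ and $\omega(r)=r^\gamma$ otherwise. Then, for an arbitrary open set $D$, IU holds if and only if
\[
\lim_{|x|\to\infty}\omega(|x|)\,\Ee^x\tau_D=0 .
\]
For $\gamma=1$ this is false in general without submultiplicativity.
\end{theorem}

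The ground state estimates below do not assume IU, nor any smoothness of $\kappa$, $\Phi$ or $\partial D$.

\begin{theorem}\label{t:gs}
\begin{itemize}
\item[(1)] If $\chi$ is submultiplicative, in particular if $\gamma=0$, then $\phi_1(x)\simeq u(x)\,j(|x|\vee1)$ on $D$. If $0<\gamma\le1$ and $\chi$ is arbitrary, then $\eta(x)\simeq|x|^\gamma$ for large $|x|$.
\item[(2)] Let $1<\gamma\le\infty$, $D=D_f$ and $b(r)=-\log\big(f(r)^{d-1}\Phi(f(r))\big)$. Suppose that for large $r$ the function $b$ is comparable to a nondecreasing function $B$ with $B(2r)\le CB(r)$. Then, for large $|x|$,
\[
\eta(x)\simeq|x|\,\big(b(|x|)\wedge|x|^\gamma\big)^{1-1/\gamma}.
\]
\item[(3)] With $\gamma$, $D$ and $b$ as in \textup{(2)}, suppose that $b$ is regularly varying of index $\theta<\gamma$. If $\gamma<\infty$, suppose also that $\log\chi(r)\sim ar^\gamma$. Then, as $|x|\to\infty$ in $D_f$,
\[
\phi_1(x)=u(x)\exp\Big(-(1+o(1))\frac{A_\gamma}{1+\theta(1-1/\gamma)}\,|x|\,b(|x|)^{1-1/\gamma}\Big),
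\]
where $A_\gamma=\gamma a^{1/\gamma}(\gamma-1)^{1/\gamma-1}$ for $\gamma<\infty$ and $A_\infty=1$.
\end{itemize}
\end{theorem}

For example, for the truncated $\alpha$-stable process and $f(r)=(1+r)^{-q}$ with any $q>0$, we get $\eta(x)\sim q(d-1+\alpha)|x|\log|x|$. Parts (2) and (3) are deduced from Theorem \ref{t:agmon}, which holds on general open sets.

Under the smoothness assumptions of \cite{CKW}, Lemmas 6.2 and 6.6 there, combined with \eqref{e:uloc} below, identify $u(x)$ with the boundary factor in their estimates. Hence Theorem \ref{t:gs} contains the ground state estimates in Theorems 1.1 and 1.2 of that paper.

\subsection{Further comments}
\begin{itemize}
\item[(1)] \emph{Earlier work.} For isotropic stable processes, the first estimate in Theorem \ref{t:gs}(1) and criteria close to Theorem \ref{t:open} are due to Kwa\'snicki \cite{Kw}; heat kernel estimates on horns are in \cite{CKW2}. Kaleta and L\H{o}rinczi \cite{KL} proved analogues for Feynman--Kac semigroups of L\'evy processes with the convolution property \eqref{e:djp}. That property excludes $\gamma>1$, and we do not need it for $0<\gamma<1$. Chains of jumps were used for lower bounds on ground states in \cite{CW,CKW,KRS}. For Brownian motion, integral tests for IU are in \cite{BD,Aik}.

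\item[(2)] \emph{Method.} Instead of the super Poincar\'e inequalities of \cite{CKW}, we estimate the time that the ground state process needs to return from infinity. The decomposition along nested regions is in the spirit of the box argument of \cite{Aik}. Heuristically, at distance $r$ this process makes jumps of length $(\log r)^{1/\gamma}$ and waits a time $\Phi(f(r))$ between them. This explains \eqref{e:B}.

\item[(3)] \emph{What is not decided.} Two cases of irregular $\chi$ remain on horns: $\gamma=1$ with $\chi$ not submultiplicative, and $1<\gamma<\infty$ when both side conditions in Theorem \ref{t:horn}(3) fail. There we do not determine whether \eqref{e:B} is necessary. The gap between the necessary and the sufficient condition is then at most a factor $(\log\log r)^{1+\eps}$.
\end{itemize}

Section \ref{s:2} contains local estimates, and Section \ref{s:3} proves Theorem \ref{t:gs}. General conditions for IU are given in Section \ref{s:4}. They are applied in Section \ref{s:5} to prove Theorems \ref{t:horn} and \ref{t:open}.

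\medskip\noindent\textbf{Notations.} Constants $c,C$ are positive and may change from line to line. We write $\simeq$ for comparability up to constant factors and $\sim$ for ratio tending to $1$. We put $j_1(r)=j(r\vee1)$ for $r\in\R$ and $f^*(r)=\sup_{s\ge r}f(s)$. Kernels are identified with integral operators, and $G_U$ is the Green operator of $X$ killed on leaving $U$. Functions on an open set are extended by zero.

\section{Exit times and conditional lifetimes}\label{s:2}

Write $r=|x-y|$. By \cite[Theorem 1.2]{CK} and \cite[Theorems 1.2 and 1.4]{CKK},
\begin{gather}
p(t,x,y)\le C\Big(\Phi^{-1}(t)^{-d}\wedge\frac t{r^d\Phi(r)}\Big),\qquad 0<t\le1,\label{e:hk}\\
\inf_{r\le R}p(1,x,y)>0,\qquad R>0.\label{e:hkl}
\end{gather}
If $\gamma=\infty$, then also $p(t,x,y)\le C(t/r)^{cr}$ for $t\le1$ and large $r$. The strong Markov property and \eqref{e:hk} give, as usual,
\begin{equation}\label{e:exit}
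\Pp^x(\tau_{B(x,s)}\le t)\le Ct/\Phi(s),\qquad 0<s\le1,\ t>0.
\end{equation}
Hence $\Ee^x\tau_{B(x,s)}\ge c\Phi(s)$. We use freely the L\'evy system of $X$: jumps from $x$ to $y$ occur at rate $J(x,y)\,dy$. If $U$ lies in a cylinder of radius $s\le1/8$, jumps out of the cylinder occur at rate at least $c/\Phi(s)$, so $G_U1\le C\Phi(s)$.

By \eqref{e:hkl}, bounded sets have bounded mean exit times, so \eqref{e:thin} makes $u$ bounded. The operator $1_{B(0,R)}P_t^D$ is Hilbert--Schmidt, and $\|1_{B(0,R)^c}P_t^D\|_{2\to2}^2\le\sup_{|x|\ge R}u(x)/t$. Thus $P_t^D$ is compact. Conversely, IU implies the lower bound \cite[Theorem 3.2]{DS}
\begin{equation}\label{e:IUlow}
p^D(t,x,y)\ge c_t\,\phi_1(x)\phi_1(y).
\end{equation}
Then $\phi_1\in L^1$ and $u\le t+C_t\phi_1$ for all $t>0$. Since $\phi_1=e^{\lambda_1}P_1^D\phi_1$ vanishes at infinity by \eqref{e:hk}, IU forces \eqref{e:thin}.

We shall use Meyer's construction (see \cite[Section 3]{BBCK}) in the following form. Let $0\le N\le J$ be a symmetric kernel with $N1$ bounded. Mark each jump from $x$ to $y$ independently with probability $N(x,y)/J(x,y)$. Let $\wG_U$ be the Green operator of the process killed at $\tau_U$ or at the first marked jump, whichever comes first. If $U\subset W$ and $h$ is excessive for $X$ killed on leaving $W$, then stopping at the first marked jump gives
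\begin{equation}\label{e:mark}
G_U=\wG_U+\wG_UNG_U,\qquad \wG_UNh\le h.
\end{equation}

If $\chi$ is submultiplicative, then
\begin{equation}\label{e:djp}
j_1(r-1)\le Cj_1(r),\qquad\int j_1(|x-z|)j_1(|z-y|)\,dz\le Cj_1(|x-y|).
\end{equation}
For the second bound, split according to which of $|x-z|$, $|z-y|$ is at least $|x-y|/2$. In this case we also have
\begin{equation}\label{e:hkj}
p(t,x,y)\le Ct\,j(|x-y|),\qquad t\le1.
\end{equation}
Indeed, $\chi$ grows at most exponentially, so the density $q_t$ of the process without jumps longer than $1$ satisfies \eqref{e:hkj} by the estimates quoted above. By \eqref{e:djp}, composing the kernel $j_1$ on either side with $q_s$, $s\le1$, gives at most $Cj_1$. So in Meyer's expansion the paths with $n\ge1$ long jumps contribute at most $(Ct)^nj_1/n!$.

Estimates like the next one are known from the theory of boundary Harnack inequalities; see \cite{BKK} and, for measurable coefficients, \cite{CC}. We give a short direct proof.

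\begin{lemma}\label{l:exit}
Let $0<r\le1$ and let $U\subset B(x,r)$ be open. Then
\[
\Pp^x\big(X_{\tau_U}\notin B(x,r)\big)\le C\,\Ee^x\tau_U/\Phi(r),
\]
where $C$ depends only on $J$.
\end{lemma}
\begin{proof}
Let $B_k=B(x,2^{-k}r)$ for $k\ge0$ and $B_{-1}=\R^d$. For a large constant $A$ put
\[
w(y)=\Pp^y(X_{\tau_U}\notin B_0)-A\,\Ee^y\tau_U/\Phi(r),\qquad m_k=\sup_{B_k}w^+.
\]
Then $w\le1$, and $w=0$ on $B_0\setminus U$. We show by induction that $m_k\le8^{2-k}$, which gives $w(x)\le0$. The bound is trivial for $k\le2$. Assume it up to some $k\ge2$.

Take $y\in U\cap B_{k+1}$, $V=B(y,2^{-k-1}r)\subset B_k$ and $\sigma=\tau_{U\cap V}$. Then $w(y)=\Ee^y[w(X_\sigma)-A\sigma/\Phi(r)]$. For $0\le i\le k-1$, jumps from $B_k$ to $B_{i-1}\setminus B_i$ occur at rate at most $C4^i/\Phi(r)$. Therefore, if $A$ is large,
\[
\Ee^y[w^+(X_\sigma);X_\sigma\notin B_{k-1}]\le\frac{C\,\Ee^y\sigma}{\Phi(r)}\sum_{i\ge0}4^i8^{3-i}\le\frac{A\,\Ee^y\sigma}{2\Phi(r)}.
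\]
With $m=8^{3-k}$ we obtain $w(y)\le\Ee^y\big[m1_{\{X_\sigma\notin V\}}-A\sigma/(2\Phi(r))\big]$. The integrand is positive only if $\tau_V<2m\Phi(r)/A$. By \eqref{e:exit}, $w(y)\le Cm^24^k/A$, and this is at most $8^{1-k}$ when $A\ge8^5C$.
\end{proof}

When $u$ is bounded, the lemma and the strong Markov property give
\begin{equation}\label{e:uloc}
\Ee^x\tau_{D\cap B(x,r)}\le u(x)\le C_r\,\Ee^x\tau_{D\cap B(x,r)},\qquad 0<r\le1.
\end{equation}
On a horn, $\sup_x\Pp^x(X_1\in D_f)<1$ by \eqref{e:hkl}, so $u$ is bounded. Hence, for large $x_1$ and $r$,
\begin{equation}\label{e:uhorn}
u(x)\le C\Phi\Big(\max_{|s-x_1|\le1/4}f(s)\Big),\qquad u\big((r-1,\tilde0)\big)\ge c\,\Phi\Big(\min_{[r-2,r]}f\Big).
\end{equation}
In particular, every horn satisfies \eqref{e:thin}.

\begin{lemma}\label{l:weak}
Let $0<\delta\le1/8$, let $U\subset W\cap B(x,\delta)$ be open, and let $h$ be excessive for $X$ killed on leaving $W$. Then
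\[
h(x)\ge c\,\Ee^x\tau_U\int j(|x-y|+\delta)\,h(y)\,dy,
\]
where $c$ depends only on $J$.
\end{lemma}
\begin{proof}
Use \eqref{e:mark} with $N(z,y)=c\,j(|z-y|\vee\delta)$. Since $N1\le C/\Phi(\delta)$ and $G_U1\le C\Phi(\delta)$, we get $G_U1\le C\wG_U1$. For $z\in U$ we have $N(z,y)\ge c\,j(|x-y|+\delta)$. Now apply $h\ge\wG_UNh$.
\end{proof}

The next lemma is a version of the familiar comparison of mean exit times and eigenvalues; see \cite{MW} for related results. Let $\lambda(U)$ be the bottom of the Dirichlet spectrum in $U$. Note that $\lambda(U)\ge1/\|G_U1\|_\infty$.

\begin{lemma}\label{l:eig}
There is $C$ such that $G_U1\le C/\lambda(U)$ whenever $\lambda(U)\ge C$.
\end{lemma}
\begin{proof}
Let $t=K/\lambda(U)$ and $r=K'\Phi^{-1}(t)$, and suppose that $2t\le1$ and $r\le1$. By \eqref{e:hk}, $p^U(3t,y,z)\le Ce^{-K}\Phi^{-1}(t)^{-d}$. Thus
\[
\Pp^y(\tau_U>3t)\le\Pp^y(\tau_{B(y,r)}\le3t)+Ce^{-K}K'^d.
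\]
By \eqref{e:exit}, this is at most $1/2$ if we take first $K'$ and then $K$ large. Hence $G_U1\le6t$.
\end{proof}

The last lemma says that conditioning on the exit point does not lengthen the lifetime by more than a constant factor.

\begin{lemma}\label{l:cond}
Let $U$ be open, and suppose that $\operatorname{diam}U\le1$ or that $\chi$ is submultiplicative. Kill $X$ on leaving $U$ and, optionally, also at a bounded rate inside $U$. Let $(S_t)$ be the resulting semigroup, $G=\int_0^\infty S_t\,dt$ and $G^\mu=\int_0^\infty e^{\mu t}S_t\,dt$. There are $v_0,c_0,C>0$, depending only on $J$, such that if $G1\le v\le v_0$ and $0\le\mu\le c_0/v$, then for all $k\ge0$
\[
G^\mu k\le2Gk,\qquad\Ee^x[e^{\mu\tau_U}k(X_{\tau_U})]\le2\,\Ee^x[k(X_{\tau_U})],\qquad\int G(x,y)\chi(|x-y|)\,dy\le Cv.
\]
Paths killed inside $U$ are omitted from the two expectations.
\end{lemma}
\begin{proof}
Let $t=Kv$, $\varrho=\Phi^{-1}(t)$ and $H(x,y)=t\,j(|x-y|\vee\varrho)$. We shall take $K$ large and then $v_0$ small, so that $2t\le1$ and $\varrho\le1$. For symmetric kernels $A\ge0$ on $U\times U$ put
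\[
\|A\|=\sup A/H,\qquad|A|=\sup_x\int A(x,z)\chi(|x-z|)\,dz.
\]
In both cases of the lemma, $\chi(|x-y|)\le C\chi(|x-z|)\chi(|z-y|)$ on $U$. Splitting as for \eqref{e:djp}, we get
\begin{equation}\label{e:alg}
AA'\le C\big(\|A\|\,|A'|+|A|\,\|A'\|\big)H,\qquad|AA'|\le C|A|\,|A'|.
\end{equation}
Since $|H|\le C$, this gives $HH\le CH$.

By \eqref{e:hk} or \eqref{e:hkj}, $S_s(x,y)\le Cs\,j(|x-y|)$ for $s\le1$. Consequently $\|S_t\|\le C$ and $|S_s|\le\|S_s1\|_\infty+Cs$. In particular $|S_t|\le\eps:=1/K+CKv_0$. The constants $C$ so far do not depend on $K$. By \eqref{e:alg}, $\|S_{2t}\|+|S_{2t}|\le C\eps$, and then $S_{2t}H\le C\eps H$.

For $s\le2t$ we have $S_sH\le CH$. To see this, integrate separately over $|x-z|\le\varrho$, where $H(z,y)\le CH(x,y)$, and over $|x-z|>\varrho$, where $S_s(x,z)\le CH(x,z)$. Fix $K$ and $v_0$ so that $\eps$ is small. Summing geometric series in $G=\sum_{i\ge0}\int_0^{2t}S_sS_{2t}^i\,ds$ yields $GH\le CtH$ and $|G|\le Ct$. The latter is the third assertion.

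Now mark the jumps inside $U$ with $N=cH/t\le J$. We have shown that $NGN\le CN$ and $S_t\le CtN$. For $h$ excessive for $(S_t)$, \eqref{e:mark} gives
\[
GNh=\wG Nh+\wG NGNh\le C\wG Nh\le Ch.
\]
Hence $Gh\le th+GS_th\le C_0vh$. Apply this to $h=Gk$ and to $h(x)=\Ee^xk(X_{\tau_U})$. The left sides of the first two assertions equal $\sum_{n\ge0}\mu^nG^nh$ for these choices of $h$. So both hold with $c_0=1/(2C_0)$.
\end{proof}

\section{Two-sided estimates for the ground state}\label{s:3}

We start from a pair of integral inequalities. They replace the boundary Harnack inequality, which is not available for $\gamma>1$.

\begin{proposition}\label{p:int}
For $0<\eps\le1/8$ there is $C=C(\eps)$ such that, for all $x\in D$,
\[
C^{-1}\int j_1(|x-y|+\eps)\phi_1(y)\,dy\le\frac{\phi_1(x)}{u(x)}\le C\int j_1(|x-y|-\eps)\phi_1(y)\,dy .
\]
\end{proposition}
\begin{proof}
The lower bound follows from Lemma \ref{l:weak} and \eqref{e:uloc}. Let $I$ be the integral on the right and $m(r)=\sup_{B(x,r)}\phi_1$.

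Suppose that $r+2\delta\le\eps$ and $y\in D\cap B(x,r)$. Put $\sigma=\tau_{D\cap B(y,\delta)}$ and $t=\theta\Phi(\delta)$ with $\theta$ small. Optional stopping gives $\phi_1(y)\le e^{\lambda_1}\Ee^y\phi_1(X_{t\wedge\sigma})$. We split this expectation into three parts.
\begin{itemize}
\item By \eqref{e:hk}, the event $\sigma>t$ contributes at most $C_\theta\delta^{-d}I$.
\item By \eqref{e:exit}, the event $\sigma\le t$, $X_\sigma\in B(y,2\delta)$ contributes at most $C\theta\,m(r+2\delta)$.
\item By the L\'evy system, the rest contributes at most $Ct\,j(\delta)I\le C\delta^{-d}I$.
\end{itemize}
For small $\theta$ we get $m(r)\le C\delta^{-d}I+2^{-d-1}m(r+2\delta)$. Iterate this along $r_i=\eps(1-2^{-i-1})$. Since $\phi_1$ is bounded, $m(\eps/2)\le CI$.

Finally let $\sigma=\tau_{D\cap B(x,\eps/4)}$. From $\phi_1=\lambda_1G_D\phi_1$ we have
\[
\phi_1(x)=\Ee^x\phi_1(X_\sigma)+\lambda_1\Ee^x\!\int_0^\sigma\!\phi_1(X_s)\,ds\le m(\eps/2)\big(\Pp^x(X_\sigma\in D)+\lambda_1\Ee^x\sigma\big)+CI\,\Ee^x\sigma.
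\]
By Lemma \ref{l:exit}, this is at most $CI\,u(x)$.
\end{proof}

Put $\psi=\phi_1/u=e^{-\eta}$ on $D$. By Proposition \ref{p:int}, $\psi$ is bounded. It is also bounded below on bounded subsets of $D$, because $x\mapsto\int_{B(x,1/2)}\phi_1$ is continuous and positive on $\overline D$.

Fix $o\in D$. For $0<\eps\le1/8$ let $m_\eps(y)=\int_{B(y,\eps)}u$ and $b_\eps(y)=\log^+(1/m_\eps(y))$. By \eqref{e:thin}, $b_\eps(y)\to\infty$ as $|y|\to\infty$. Define the Agmon-type distances
\[
\rho_\eps^\pm(x)=\inf\sum_{i=1}^n\Big(\log\chi\big(|y_i-y_{i-1}|\pm3\eps\big)+b_\eps(y_i)\Big),
\]
where the infimum is over all chains $x=y_0,y_1,\dots,y_n=o$ in $\R^d$. We call the $i$th term the \emph{cost} of the $i$th step.

\begin{theorem}\label{t:agmon}
Let $\gamma>0$ and $0<\eps\le1/8$. There is $C$ such that, on $D$,
\[
(1-\eps)\rho_\eps^--C\le\eta\le(1+\eps)\rho_\eps^++C.
\]
\end{theorem}
\begin{proof}
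Let $\psi_*(y)$ and $\psi^*(y)$ be the infimum and supremum of $\psi$ over $D\cap B(y,\eps)$, with $\psi^*(y)=0$ if this set is empty. Proposition \ref{p:int} gives
\[
\psi_*(y)\ge c\,j_1(|y-z|+3\eps)\,m_\eps(z)\,\psi_*(z).
\]
Since $\gamma>0$, we have $\log(1/j_1)\le(1+\eps)\log\chi+C$. If $R>|o|$ is large, the constants are absorbed by $\eps b_\eps(z)$ for $|z|>R$. Apply the inequality along a chain up to its first point in $\overline{B(0,R)}$, where $\psi_*\ge c$. This proves the upper bound on $\eta$.

For the lower bound, take a lattice $Z$ such that the balls $B(z,\eps)$, $z\in Z$, cover $\R^d$. By Proposition \ref{p:int},
\begin{equation}\label{e:disc}
\psi^*(y)\le C\sum_{z\in Z}j_1(|y-z|-3\eps)\,m_\eps(z)\,\psi^*(z).
\end{equation}
Let $H=\exp(-(1-\eps)\rho_\eps^-)$ and $r=|y-z|-3\eps$. From $\rho^-_\eps(y)\le\log\chi(r)+b_\eps(z)+\rho^-_\eps(z)$ we obtain
\[
j_1(r)\,m_\eps(z)H(z)\le\frac{C\,m_\eps(z)^\eps}{(r\vee1)^d\Phi(r\vee1)}\,H(y).
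\]
Choose $R$ so large that the part $|z|>R$ of the operator in \eqref{e:disc} maps $H$ below $H/2$ and $1$ below $1/2$. The finitely many $z$ with $|z|\le R$ and $m_\eps(z)>0$ have $H(z)>0$; for $\gamma=\infty$ this uses connectedness. So they contribute at most $C'H(y)$ to \eqref{e:disc}. The finite number $A_n=\sup\psi^*/(H+1/n)$ therefore satisfies $A_n\le C'+A_n/2$. Letting $n\to\infty$ gives $\psi\le2C'H$.
\end{proof}

\begin{lemma}\label{l:rough}
There are constants $c,C,\beta_0$ such that the following hold for $x\in D$ with $|x|$ large.
\begin{itemize}
\item[(i)] If $0<\gamma\le1$, then $c|x|^\gamma\le\eta(x)\le C|x|^\gamma$.
\item[(ii)] If $\gamma>1$, $\beta\ge\beta_0$ and $u(y)\le e^{-\beta}$ for $|y|\ge|x|/5$, then $\eta(x)\ge c|x|(\beta\wedge|x|^\gamma)^{1-1/\gamma}$.
\item[(iii)] If $\gamma\ge1$, $D=D_f$, $\beta\ge1$ and $f\ge e^{-\beta}$ on $[1/2,x_1-1/4]$, then $\eta(x)\le Cx_1(\beta\wedge x_1^\gamma)^{1-1/\gamma}$.
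\end{itemize}
\end{lemma}
\begin{proof}
We use Theorem \ref{t:agmon} with $\eps=1/16$. For $\gamma<\infty$ the one-step chain gives $\eta(x)\le C|x|^\gamma$, and a step of length $\ell$ ending at $y$ costs at least $c\ell^\gamma-C+b_\eps(y)$. For $\gamma=\infty$, steps of finite cost have length at most $2$.

(i) For large $R$, a step ending outside $B(0,R)$ costs at least $c\ell^\gamma$. Stop the chain at its first point in $B(0,R)$ and use the subadditivity of $\ell^\gamma$.

(ii) Stop the chain at its first point in $B(0,|x|/2)$. If this point lies in $B(0,|x|/4)$, the last step costs at least $c|x|^\gamma$. Otherwise $b_\eps\ge\beta$ at the end of each step. Each step then costs at least $c\ell\beta^{1-1/\gamma}$, by Young's inequality if $\gamma<\infty$. The lengths add up to at least $|x|/2$.

(iii) If $\beta>x_1^\gamma$, use the one-step chain. Otherwise take $o=(1,\tilde0)$, step from $x$ to $(x_1-1/2,\tilde0)$, and continue along the axis with steps of length at most $\beta^{1/\gamma}/2$. Each point reached is the center of a ball of radius $e^{-\beta}/16$ contained in $D$. So there are at most $Cx_1\beta^{-1/\gamma}$ steps, each of cost at most $C\beta$.
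\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gs}]
(1) Let $\chi$ be submultiplicative and write $k(x)=j_1(|x|)$. The bound $\psi\ge ck$ follows from Proposition \ref{p:int} and \eqref{e:djp}, by integrating over a fixed ball in $D$. They also give $\psi\le C_Rk+T\psi$, where
\[
Th(x)=C\int_{|y|>R}j_1(|x-y|)u(y)h(y)\,dy.
\]
For large $R$ we have $Tk\le k/2$ and $T1\le1/2$, by \eqref{e:thin} and \eqref{e:djp}. Iteration gives $\psi\le2C_Rk$. The second assertion is Lemma \ref{l:rough}(i).

(2) Since $b\simeq\log(1/f)$ at infinity, this follows from \eqref{e:uhorn} and Lemma \ref{l:rough}(ii), (iii).

(3) Fix $\eps$. By \eqref{e:uhorn} and regular variation, $b_\eps(y)\ge(1-o(1))b(y_1)$ as $y_1\to\infty$. On the axis $b_\eps(y)\sim b(y_1)$, because $u\ge c\Phi(s)$ at distance $s\le 1$ from $D^c$. Put $q(s)=A_\gamma b(s)^{1-1/\gamma}$. For $\gamma<\infty$,
\[
q(s)=\min_{\ell>0}\frac{b(s)+a\ell^\gamma}{\ell},
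\]
and the minimum is attained at $\ell(s)=(b(s)/(a(\gamma-1)))^{1/\gamma}=o(s)$. Moving along the axis with steps $\ell(s)$ until a fixed bounded set is reached, we get $\rho_\eps^+(x)\le(1+o(1))\int_1^{x_1}q$.

Conversely, fix $\delta>0$ and a large $R$. Consider a step whose first coordinate decreases from $s'>R$ to $s$. If $s\ge(1-\delta)s'$, its cost is at least $(1-\delta)q(s)(s'-s)\ge(1-\delta')\int_s^{s'}q$, where $\delta'\to0$ as $\delta\to0$. If $s<(1-\delta)s'$, its cost is at least $c(\delta s')^\gamma\ge\int_R^{s'}q$, because $b(s)=o(s^\gamma)$. The intervals $[s,s']$ cover $[R,x_1]$. Hence $\rho_\eps^-(x)\ge(1-o(1))\int_1^{x_1}q$.

For $\gamma=\infty$, use steps of length $1-4\eps$ for the upper bound, and note that steps of finite cost in $\rho^-_\eps$ have length at most $1+3\eps$. The same bounds follow, with extra factors $(1-4\eps)^{-1}$ and $(1+3\eps)^{-1}$.

Now let $\eps\to0$ in Theorem \ref{t:agmon}. This gives $\eta(x)\sim\int_1^{x_1}q$, and Karamata's theorem evaluates the integral.
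\end{proof}

\section{Intrinsic ultracontractivity: general results}\label{s:4}

\subsection{Sufficient conditions}

\begin{theorem}\label{t:suff}
Let $(D_k)$ be a decreasing sequence of open subsets of $D$ with empty intersection, and let $(v_k)$ be positive and nonincreasing. Suppose that, for large $k$,
\[
u\le v_k\ \text{ on }D_k,\qquad\eta\le C2^k\ \text{ on }D\setminus D_{k+1},
\]
and that $2^kv_k\to0$. Then IU holds under any one of the following conditions:
\[
\textup{(a)}\ \sum_k2^kv_k/k<\infty;\qquad\textup{(b)}\ \chi\text{ is submultiplicative};\qquad\textup{(c)}\ 0<\gamma<1.
\]
\end{theorem}

Put $T_k=\tau_{D_k}$ and $\mu_k=c_0/v_k$, where $c_0\le1/3$ is a small constant. The theorem rests on the following estimate.

\begin{lemma}\label{l:stage}
In each of the cases \textup{(a)--(c)} there are numbers $n_k\ge0$ with $\sum n_kv_k<\infty$ such that, for large $k$,
\begin{equation}\label{e:stage}
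\Ee^x[e^{\mu_kT_k}\phi_1(X_{T_k})]\le e^{n_k}\phi_1(x),\qquad x\in D_k\setminus D_{k+1}.
\end{equation}
\end{lemma}
\begin{proof}
We use repeatedly that $\Ee^x\phi_1(X_{T_k})\le\phi_1(x)$ and $u(x)\le e^{C2^k}\phi_1(x)$.

\emph{Case} (a). Starting from $x$, let the process exit successively from the sets $D_k\cap B(y,1/2)$, where $y$ is the previous exit point. Let $\nu$ be the number of exits up to time $T_k$. Lemma \ref{l:cond}, applied at each exit, bounds the left side of \eqref{e:stage} by $\Ee^x[2^\nu\phi_1(X_{T_k})]$. By Lemma \ref{l:exit}, for large $k$ and $n\ge1$,
\[
\Pp^x(\nu>n)\le Cu(x)(Cv_k)^{n-1}\le Cu(x)2^{-k(n-1)}.
\]
Splitting according to whether $\nu\le n$, we get
\[
\Ee^x[2^\nu\phi_1(X_{T_k})]\le2^n\phi_1(x)+C2^n2^{-k(n-1)}u(x).
\]
Take $n=\lceil C'2^k/k\rceil$ with $C'$ large. This gives \eqref{e:stage} with $n_k=C2^k/k$.

\emph{Case} (b). Lemma \ref{l:cond} with $U=D_k$ gives $n_k=\log2$.

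\emph{Case} (c). With $r=|x-y|$, let $J_0=J-c'$ for $r\le1$ and $J_0=c'r^{-d}\Phi(r)^{-1}e^{-a_2r^\gamma}$ for $r>1$. For small $c'$, the kernel $J_0$ is in our class with a submultiplicative damping factor, and $M=J-J_0$ satisfies
\[
ce^{-2a_2r^\gamma}\le M(x,y)\le Ce^{-a_1r^\gamma}.
\]
Mark jumps with the kernel $M$. Up to the first marked jump, $X$ is the $J_0$-process killed at rate $M1$. So Lemma \ref{l:cond} applies to $\wG=\wG_{D_k}$. Let $h(y)=\Ee^y[\phi_1(X_{T_k});\text{ no marked jump in }[0,T_k]]$. Decomposing at the marked jumps, we obtain
\begin{equation}\label{e:series}
\sum_{n\ge0}(\wG M)^nh(x)\le\phi_1(x),\qquad\Ee^x[e^{\mu_kT_k}\phi_1(X_{T_k})]\le2\sum_{n\ge0}2^n(\wG M)^nh(x).
\end{equation}

For $n\ge1$ write $(\wG M)^n=\wG\,[M(\wG M)^{n-1}]$. The kernel in brackets is an integral over \emph{strings} of alternating $M$-moves and $\wG$-moves, which begin and end with an $M$-move. We include the factor $2^n$ in the weight of a string. Give a move of length $\ell$ the cost $1+\ell^\gamma$, and let $S$ be the total cost of a string.

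Let $c_*=a_1/2$. After multiplication by $e^{c_*(1+\ell^\gamma)}$, the kernel $M$ is still bounded and has bounded mass, while $\wG$ has mass at most $Cv_k$ by Lemma \ref{l:cond}. So for large $k$ the sum $\Sigma(z,y)$ over all strings from $z$ to $y$, with the extra weight $e^{c_*S}$, satisfies
\begin{equation}\label{e:tilt}
\Sigma(z,y)\le C,\qquad\int\Sigma(z,y)\,dy\le C.
\end{equation}
Hence strings with $S>A2^k$ contribute at most $Cu(x)e^{-c_*A2^k}$ to \eqref{e:series}. For a large constant $A$ this is at most $\phi_1(x)$.

Call a string \emph{balanced} if each of its moves costs at most $\delta S$. For a balanced string from $z$ to $y$ we have $|z-y|\le(\delta S)^{1/\gamma-1}S$, that is, $|z-y|^\gamma\le\delta^{1-\gamma}S$. By \eqref{e:tilt}, the sum over balanced strings is at most $C\exp(-c_*\delta^{\gamma-1}|z-y|^\gamma)$. We fix $\delta\in(0,1)$ so small that this is at most $CM(z,y)$.

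Choose $\vartheta\in(0,1)$ with $2^{1-\vartheta}(1-\delta/2)^\vartheta\le1$, and let $C_1=1+4/\delta$. We claim that every string can be cut at some of its $\wG$-moves into at most $C_1(S\vee1)^\vartheta-1$ pieces, each of which is balanced or a single $M$-move. (The empty string has no pieces.) We argue by induction on the number of moves. If $S\le4/\delta$, cut at every $\wG$-move. If the string is balanced or a single move, there is nothing to do. Otherwise some move costs more than $\delta S$. Cut at this move if it is a $\wG$-move, and on both sides of it if it is an $M$-move. The strings remaining on the two sides have costs with $S_1+S_2\le(1-\delta)S$. So the number of pieces, plus one, is at most
\[
C_1(S_1\vee1)^\vartheta+C_1(S_2\vee1)^\vartheta\le C_12^{1-\vartheta}\big((1-\delta)S+2\big)^\vartheta\le C_1S^\vartheta.
\]
This proves the claim.

The sum over all possible pieces is at most $C_2M$, with $C_2\ge1$. Summing over all ways of cutting, we see that the strings with $S\le A2^k$ contribute at most
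\[
2\sum_{m\le C2^{\vartheta k}}C_2^m(\wG M)^mh(x)\le2C_2^{C2^{\vartheta k}}\phi_1(x).
\]
Thus \eqref{e:stage} holds with $n_k=C2^{\vartheta k}$, and $\sum n_kv_k<\infty$ because $\vartheta<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:suff}]
Since $\Ee^x\phi_1(X_{T_i})\le\phi_1(x)$, H\"older's inequality and \eqref{e:stage} give
\[
\Ee^x[e^{\mu T_i}\phi_1(X_{T_i})]\le e^{\mu n_i/\mu_i}\phi_1(x),\qquad x\in D\setminus D_{i+1},\ 0\le\mu\le\mu_i.
\]
The times $T_i$ decrease in $i$ and vanish for large $i$. Applying the strong Markov property at each of them, we get for large $k$ and every $x\in D$
\begin{equation}\label{e:all}
\Ee^x[e^{\mu_kT_{k+1}}\phi_1(X_{T_{k+1}})]\le e^{\mu_k\eps_k}\phi_1(x),\qquad\eps_k:=\sum_{i>k}n_i/\mu_i\to0.
\end{equation}
We also have
\begin{equation}\label{e:decay}
\Ee^y[u(X_s);s<T_k]\le Ce^{-\mu_ks}u(y),\qquad y\in D_k,\ s\ge0.
\end{equation}
For $s\le v_k$ this holds because $u$ is excessive. For $s>v_k$, use $u\le v_k$ on $D_k$, $\Pp^y(T_k>v_k)\le u(y)/v_k$ and $\sup_z\Pp^z(T_k>2v_k)\le1/2$.

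Fix $t>0$, and take a large $m$ with $\eps_m\le t/2$. Split $P_t^Du(x)$ according to the events $\{T_m\le t\}$ and $\{T_{k+1}\le t<T_k\}$, $k\ge m$. The first contributes at most $\Ee^xu(X_{T_m})\le e^{C2^m}\phi_1(x)$. By \eqref{e:decay} and \eqref{e:all}, the $k$th contributes at most
\[
Ce^{-\mu_kt}\,\Ee^x[e^{\mu_kT_{k+1}}u(X_{T_{k+1}})]\le C\exp\big(C2^k-\mu_kt/2\big)\phi_1(x).
\]
These bounds are summable, since $\mu_k/2^k\to\infty$. Hence $P_{2t}^D1\le P_t^Du/t\le C_t\phi_1$. Finally,
\[
p^D(5t,x,y)\le P_{2t}^D1(x)\,\|p(t,\cdot,\cdot)\|_\infty\,P_{2t}^D1(y)\le C_t\phi_1(x)\phi_1(y).\qedhere
\]
\end{proof}

\subsection{Necessary conditions}
The first condition sharpens the necessary condition of \cite[Section 4.2]{CKW}, which is stated in terms of the distance to the boundary.

\begin{proposition}\label{p:nec}
If IU holds, then $u(x)\log\big(1/\sup_{B(x,1)}\phi_1\big)\to0$ as $|x|\to\infty$ in $D$.
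\end{proposition}
\begin{proof}
Let $U=D\cap B(x,1)$. By \eqref{e:thin}, $\lambda(U)\to\infty$ and $\sup_U\phi_1\to0$. By \eqref{e:uloc} and Lemma \ref{l:eig}, $u(x)\le C/\lambda(U)$. IU gives
\[
e^{-t\lambda(U)}=\|P_t^U\|_{2\to2}\le C_t\int_U\phi_1^2\le C_t'\sup_U\phi_1^2.
\]
So the upper limit in question is at most $Ct$, and $t>0$ is arbitrary.
\end{proof}

The second condition concerns the ground state process. This is the conservative process $Y$ on $D$ with transition density $e^{\lambda_1t}p^D(t,x,y)\phi_1(y)/\phi_1(x)$. We write $\Qq^x$ for its law and expectation. Let $W\subset D$ be open, let $T$ be the exit time of $Y$ from $W$, and for $x\in W$ put
\[
g_x(y)=\int_0^\infty e^{\lambda_1t}p^W(t,x,y)\,dt.
\]
By symmetry, $g_x$ is excessive for $X$ killed on leaving $W$. Under $\Qq^x$, the occupation density of $Y$ before $T$ is $g_x\phi_1/\phi_1(x)$. By the L\'evy system, the expected number of jumps from $dz$ to $dy$ in $[0,T]$ is
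\begin{equation}\label{e:flux}
\phi_1(x)^{-1}g_x(z)J(z,y)\phi_1(y)\,dz\,dy.
\end{equation}

\begin{proposition}\label{p:time}
If IU holds and $D\setminus W$ contains a ball, then $\sup_{x\in W}\phi_1(x)^{-1}\int g_x\phi_1<\infty$.
\end{proposition}
\begin{proof}
By \eqref{e:IUlow}, $\Qq^x(T\le1)\ge c$ for all $x$. Hence $\sup_x\Qq^x[T]<\infty$.
\end{proof}

\section{Intrinsic ultracontractivity: explicit results}\label{s:5}

\subsection{General open sets}
\begin{proof}[Proof of the criterion in Theorem \ref{t:open}]
By Theorem \ref{t:gs}(1), $\eta(x)\simeq\omega(|x|)$ for large $|x|$. Necessity follows from Proposition \ref{p:nec}. For sufficiency, apply Theorem \ref{t:suff}(b) or (c) with $D_k=\{x\in D:\omega(|x|)>2^k\}$ and $v_k=4^{-k}\vee\sup_{D_k}u$.
\end{proof}

The last assertion of Theorem \ref{t:open} is proved in Example \ref{ex}.

\subsection{Horn-shaped regions}
In this subsection $D=D_f$ with $f$ almost decreasing, so that $f\simeq f^*$. We write $V=\Phi(f^*)$, a continuous nonincreasing function. Parts (1) and (2) of Theorem \ref{t:horn} follow at once from Theorem \ref{t:open} and \eqref{e:uhorn}.

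\begin{proof}[Proof that \eqref{e:A} is necessary for $\gamma\ge1$]
Lemma \ref{l:rough}(i), or (ii) with $\beta=\beta_0$, gives $\eta(x)\ge c|x|$. So IU implies $u(x)=o(1/|x|)$, by Proposition \ref{p:nec}. If $\gamma>1$, Lemma \ref{l:rough}(ii) with $\beta=\log|x|$ now gives $\eta(x)\ge c|x|(\log|x|)^{1-1/\gamma}$. Apply Proposition \ref{p:nec} again. Together with \eqref{e:uhorn}, this yields \eqref{e:A} in both cases.
\end{proof}

\begin{proof}[Proof that \eqref{e:A} and \eqref{e:B} are sufficient for $\gamma\ge1$]
Put $\beta(s)=\log(e+1/V(s))$, and define $s_k$ by $s_k\beta(s_k)^{1-1/\gamma}=2^k$. Let $D_k=\{x\in D:x_1>s_k+1/4\}$ and $v_k=CV(s_k)$. For large $k$ we have $u\le v_k$ on $D_k$ by \eqref{e:uhorn}, and $\eta\le C2^k$ on $D\setminus D_{k+1}$ by Lemma \ref{l:rough}(iii). The function $t\log^{1-1/\gamma}(e+1/t)$ is increasing, so \eqref{e:A} gives $2^kv_k\to0$.

It remains to check condition (a) of Theorem \ref{t:suff}. If $V(s_k)\le s_k^{-2}$, then $2^k\le V(s_k)^{-1/2}\beta(s_k)\le CV(s_k)^{-2/3}$, and so $2^kv_k\le C2^{-k/2}$. For the other large $k$ we have $\beta(s_k)\simeq\log s_k\simeq k$ and $s_k\simeq2^kk^{1/\gamma-1}$. Hence
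\[
\frac{2^kv_k}k\le\frac{Cs_kV(s_k)}{(\log s_k)^{1/\gamma}}\le C\int_{s_k/2}^{s_k}\frac{V(r)}{(\log r)^{1/\gamma}}\,dr.
\]
These intervals have bounded overlap, so the series converges by \eqref{e:B}.
\end{proof}

\begin{proof}[Proof that \eqref{e:B} is necessary in Theorem \ref{t:horn}(3)]
Assume IU. We know that $u(y)\le C/y_1$. Let $W=\{y\in D:y_1>2\}$. Call $R\in\{2,4,8,\dots\}$ \emph{admissible} if $V(5R)\ge R^{-2}$, and put $L=(\log R)^{1/\gamma}$. We shall prove that, for large admissible $R$ and all $x\in D$ with $x_1>4R$,
\begin{equation}\label{e:goal}
\int_{R/3<y_1<4R}g_x(y)\phi_1(y)\,dy\ge c\,\phi_1(x)\,\frac{R\,V(5R)}L.
\end{equation}
The regions of integration have bounded overlap. Letting $x_1\to\infty$, Proposition \ref{p:time} then shows that $\sum RV(5R)/L$ converges over the admissible $R$. It converges trivially over the other $R$. Since $V$ is nonincreasing, \eqref{e:B} follows.

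Let $R$ be admissible. Then $f\ge R^{-C}$ on $[1/2,5R]$, and Lemma \ref{l:rough}(iii) gives
\begin{equation}\label{e:etaR}
\eta(y)\le C_1R(\log R)^{1-1/\gamma},\qquad y_1\le4R.
\end{equation}
The proof of \eqref{e:goal} has four steps.

(i) \emph{The cost of returning.} Let $r\in(0,1/4)$ be a small constant, fixed in step (iii). Start $Y$ at a point $y$ with $y_1>R$, and let it exit successively from balls of radius $r$, each centered at the previous exit point. Stop at the first exit point whose first coordinate is at most $R$. This happens no later than $T<\infty$. Let $\ell_1,\dots,\ell_\nu$ be the lengths of these steps, and put
\[
Z=\sum_{i=1}^\nu\Big(\tfrac12\log R+c_*\ell_i^\gamma\Big).
\]
Here $c_*>0$ is small, and the terms $c_*\ell^\gamma$ are omitted if $\gamma=\infty$.

For $z\in D$ with $z_1>R$ and $\sigma=\tau_{D\cap B(z,r)}$, Lemmas \ref{l:cond} and \ref{l:exit} and the L\'evy system give
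\[
\Ee^z\big[e^{\lambda_1\sigma+c_*|X_\sigma-z|^\gamma};X_\sigma\in D\big]\le C_ru(z)\le C_r'/R.
\]
Summing over the value of $\nu$, we get for large $R$
\begin{equation}\label{e:Z}
\Qq^y[e^Z]\le\frac{\|\phi_1\|_\infty}{\phi_1(y)}\,C_rR^{1/2}u(y)\sum_{n\ge0}(C'_rR^{-1/2})^n\le R\,e^{\eta(y)}.
\end{equation}

(ii) \emph{The process does not jump over the region.} Let $E$ be the event that $Y$ first enters $\{y_1\le4R\}$ at a point with $y_1<2R$. We claim that $\Qq^x(E)\le1/2$ for large admissible $R$. If $\gamma=\infty$, the probability is zero.

Suppose that $\chi$ is supermultiplicative. Let $B\subset D$ be a ball of radius $R^{-C}$ centered at $(3R,\tilde0)$, with its double contained in $D$. By \eqref{e:etaR}, $\int_B\phi_1\ge e^{-CR\log R}$, while $\int_{y_1<2R}\phi_1\le CR$. For $z,y\in D$ with $z_1>4R$ and $y_1<2R$, and for $y'\in B$, we have $|z-y|\ge|z-y'|+R/2$. Hence $J(z,y)\le Ce^{-cR^\gamma}J(z,y')$. By the L\'evy system, $\Qq^x(E)$ is at most $CRe^{CR\log R-cR^\gamma}$ times the probability of entering at a point of $B$. This tends to $0$.

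Suppose instead that $\log(1/f(s))=o(s^\gamma)$. Then $\eta(y)=o(y_1^\gamma)$ by Lemma \ref{l:rough}(iii). On $E$, the entrance is made by a jump from a point $z$ with $2^iR\le z_1<2^{i+1}R$ for some $i\ge2$. Start the steps of (i) at the first entrance into $\{y_1\le2^{i+1}R\}$. One of them has length at least $2^{i-2}R$. By \eqref{e:Z} and Markov's inequality, $\Qq^x(E)\le\sum_{i\ge2}Re^{-c(2^iR)^\gamma}$ for large $R$. This proves the claim.

(iii) \emph{The process makes many jumps.} Call an integer $n\in[R/2,3R]$ \emph{regular} if $f^*(n-1)\le2f^*(n+2)$. Since $f^*(5R)\ge R^{-C}$, at most $C\log R$ integers in this range are irregular.

Start the steps of (i) at $y$ with $2R\le y_1\le4R$. By \eqref{e:Z}, \eqref{e:etaR} and Jensen's inequality, $\Qq^y[Z]\le2C_1R(\log R)^{1-1/\gamma}$. The steps with $\ell_i\le3r$ have total length at most $6rZ/\log R$. We fix $r$ so small that the expectation of this is at most $R/8$. If $\gamma<\infty$, the steps with $\ell_i>KL$ have total length at most $Z/(c_*(KL)^{\gamma-1})$. We fix $K$ so large that this too has expectation at most $R/8$. If $\gamma=\infty$, we take $K=2$, and there are no such steps.

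Let $A$ be the set of points of $[R,2R]$ at distance more than $KL+2$ from every irregular integer. Its measure is at least $R-CL\log R\ge R/2$. The projections of the steps to the axis cover $A$. So the expected number of steps with $3r<\ell_i\le KL$ whose projection meets $A$ is at least $R/(4KL)$. Each of them ends with a jump longer than $r$ from a point $z$ with $\lfloor z_1\rfloor$ regular. Put
\[
\Theta(z)=\int_{|y-z|>r}J(z,y)\phi_1(y)\,dy.
\]
By (ii), the strong Markov property and \eqref{e:flux},
\begin{equation}\label{e:many}
\int_{\lfloor z_1\rfloor\text{ regular}}g_x(z)\Theta(z)\,dz\ge\frac R{8KL}\,\phi_1(x).
\end{equation}

(iv) \emph{Each jump takes time.} Let $n$ be regular and $\delta=1/\lceil1/f^*(n-1)\rceil$. Then $c\delta\le f\le2\delta$ on $[n-1,n+2]$. Divide $D\cap\{n\le z_1<n+1\}$ into slabs $Q=D\cap\{s\le z_1<s+\delta\}$. For each slab let $B_\pm$ be the ball with center $(s\pm20\delta,\tilde0)$ and radius $c'\delta$. Here $c'\le1/2$ is a constant so small that the doubled balls lie in $W$.

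Let $z\in Q$ and $y\in D$ with $|y-z|>r$. The angle between $y-z$ and the axis tends to $0$ uniformly as $R\to\infty$. Indeed, either $y_1\ge R/4$ and $|\tilde y-\tilde z|\le2f^*(R/4)$, or $|y_1-z_1|\ge R/4$ and $|\tilde y-\tilde z|\le C$. Also $\delta/r\to0$. Hence for large $R$, if $\pm(y_1-z_1)>0$, then $|w-y|+\delta\le|z-y|$ for all $w\in B_\pm$. Since $j$ is nonincreasing, Lemma \ref{l:weak} with $U=B(w,c'\delta)$ gives
\[
\sup_Q\Theta\le\frac C{\Phi(\delta)}\Big(\inf_{B_+}\phi_1+\inf_{B_-}\phi_1\Big).
\]
The same lemma gives
\[
\inf_{B_+}\phi_1\ge c\inf_{B_-}\phi_1,\qquad\inf_{B_+}g_x\ge c\,\delta^{-d}\int_Qg_x.
\]
Therefore
\[
\int_Qg_x\Theta\le\frac C{\Phi(\delta)}\int_{B_+}g_x\phi_1\le\frac C{V(5R)}\int_{B_+}g_x\phi_1.
\]
The balls $B_+$ have bounded overlap and lie in $\{R/3<y_1<4R\}$. Summing over the slabs and using \eqref{e:many}, we obtain \eqref{e:goal}. This completes the proof of Theorem \ref{t:horn}.
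\end{proof}

\subsection{A disconnected set at the critical exponent}

\begin{example}\label{ex}
There are a kernel with $\gamma=1$ and an open set $D$ such that $|x|u(x)\to0$ but IU fails.

Let $\eps=1/(2+2d/\alpha_1)$ and $L_1=8$. Define recursively
\[
n_m=\lceil e^{\eps L_m}\rceil,\qquad P_m=\sum_{k\le m}n_kL_k,\qquad L_{m+1}=8P_m.
\]
Put $\log\chi(r)=L_m$ on $[L_m/4,L_m+1]$, and $\log\chi(r)=4r$ for all other $r>1$. Then $\chi$ is nondecreasing and $r/2\le\log\chi(r)\le4r$ for $r>1$. Take any $\Phi$ and $\kappa$.

Let $0=p_0<p_1<\cdots$ have gaps $\ell_i=p_i-p_{i-1}$ equal to $L_1$ for the first $n_1$ indices, to $L_2$ for the next $n_2$, and so on. Let $\delta_0=1/8$, and define $\delta_i$ by $\Phi(\delta_i)=\Phi(1/8)/(mp_i)$ when $\ell_i=L_m$. Let $B_i$ be the ball with center $(p_i,\tilde0)$ and radius $\delta_i$, and let $D=\bigcup_iB_i$. The function $u$ is bounded by \eqref{e:hkl}. So \eqref{e:uloc} gives $u\le C\Phi(\delta_i)$ on $B_i$, and hence $|x|u(x)\to0$.

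By construction, $J\simeq j(\ell_i)\ge ce^{-2\ell_i}$ on $B_i\times B_{i-1}$, and $J\le Ce^{-4(p_l-p_k)}$ on $B_l\times B_k$ when $l\ge k+2$. The choice of $\eps$ gives
\[
e^{2\ell_i}\delta_i^d\Phi(\delta_i)j(\ell_i)\to\infty.
\]

Suppose that IU holds. Let $W=D\setminus B_0$ and $x\in B_I$, and put $F_i=\int_{B_i}\phi_1$ and $H_i=\int_{B_i}g_x$. Let $B_i'$ be the ball concentric with $B_i$ of half the radius. For $i\ge1$, Lemma \ref{l:weak} gives on $B_i'$
\begin{equation}\label{e:exlow}
\phi_1\ge c\,\Phi(\delta_i)j(\ell_i)F_{i-1},\qquad g_x\ge c\,\delta_i^{-d}H_i.
\end{equation}
For $i\ge2$ it also gives $g_x\ge c\,\Phi(\delta_{i-1})j(\ell_i)H_i$ on $B'_{i-1}$. Integrating and iterating these bounds, we get for $0\le k<i\le l$
\[
F_k\le Ce^{2(p_{i-1}-p_k)}F_{i-1},\qquad H_l\le Ce^{2(p_l-p_i)}H_i.
\]

Let $1\le i\le I$. By time $T$, the process $Y$ must jump from some $B_l$ with $l\ge i$ to some $B_k$ with $k<i$. So \eqref{e:flux} gives
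\[
\phi_1(x)\le CH_iF_{i-1}\Big(j(\ell_i)+e^{-4\ell_i}\sum_{k<i\le l}e^{-2(p_l-p_i)-2(p_{i-1}-p_k)}\Big)\le CH_iF_{i-1}j(\ell_i).
\]
Together with \eqref{e:exlow}, this shows that $\int_{B_i}g_x\phi_1\ge c\,\Phi(\delta_i)\phi_1(x)$. Letting $I\to\infty$, Proposition \ref{p:time} forces $\sum_i\Phi(\delta_i)<\infty$. However,
\[
\sum_i\Phi(\delta_i)\ge c\sum_m\frac1{mL_m}\sum_{k=1}^{n_m}\frac1{k+1}\ge c\sum_m\frac1m=\infty.
\]
So IU fails, and the proof of Theorem \ref{t:open} is complete.
\end{example}

\end{document}
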